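\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\sg}{\mathsf g}
\newcommand{\din}{\partial_{\rm in}}
\newcommand{\st}[1]{\vspace{2mm}\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\square$\vspace{2mm}}

\title{Higher string operations on Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'elix and Thomas defined string operations, each up to a scalar, on the
free loop homology of a simply connected Gorenstein space. We normalize these
operations and extend them to a homological conformal field theory. The
coefficient field is arbitrary and the space need not be simply connected. In
particular the loop homology is a Frobenius algebra and a Batalin--Vilkovisky
algebra. We also prove that the loop coproduct followed by the loop product is
zero, unless the fundamental group is finite and the universal cover is acyclic.
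\end{abstract}

Let $\bk$ be a field. Let $X$ be a simply connected space of finite type that is
Gorenstein of dimension $d$ in the sense of \cite{FHT}: the graded vector space
$\mathrm{Ext}_{C^*(X)}(\bk,C^*(X))$ is a line in degree $d$. F\'elix and Thomas
\cite[Theorem C]{FT} show that a product of diagonals $\Delta:X^r\to X^n$ has a
shriek map $\Delta^!$, unique up to a scalar. Using a chord diagram, they deduce an
operation on the homology of the free loop space $LX$ for each surface with
$p\geq1$ incoming and $q\geq1$ outgoing circles. They ask whether these operations
form a topological quantum field theory (see \cite[\S1]{Na}). We answer this
question, for families of surfaces and for a larger class of spaces.

Let $X$ be a path connected space of CW homotopy type, with base point $x_0$. Denote
by $P$ the local system of complexes whose stalk at $x$ is the chain complex of the
space of paths from $x_0$ to $x$. Thus
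$H^*(X;P)=\mathrm{Ext}_{C_*(\Omega X)}(\bk,C_*(\Omega X))$, as in \cite{FHT,Kl}. We
call $X$ {\it Gorenstein of dimension $d\in\mathbb Z$} if
$$(G)\quad\left\{\begin{array}{l}
H^*(X;P)\mbox{ is a line in degree }d,\\
H^*(X;P)\otimes V\to H^*(X;P\otimes V)\mbox{ is bijective for every vector space }V.
\end{array}\right.$$
As $x_0$ varies, these lines form a local system on $X$. An {\it orientation} of $X$
is a trivialization of it. For simply connected spaces of finite type, $(G)$ is
equivalent to the usual definition. It also holds for finite Poincar\'e complexes and
for homotopy quotients of closed connected manifolds by compact Lie groups, whatever
their fundamental groups (Proposition 1).

A {\it cobordism} is a compact oriented surface $S$ whose boundary is parametrized
by $p$ incoming and $q$ outgoing circles, each component of $S$ having circles of
both kinds. The group $H_1(S,\din S;\mathbb Z)$ is free of rank $-\chi(S)$. A
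generator $\omega$ of its top exterior power is called an {\it orientation} of this
group. A {\it family} $(S,\omega)$ over a smooth manifold $B$ is a smooth bundle of
cobordisms with a locally constant choice of $\omega$. Write $X^S$ for the space of
pairs $(b,\varphi:S_b\to X)$. Restriction to the boundary gives maps
$$B\times(LX)^p\stackrel{\rm in}{\longleftarrow}X^S
\stackrel{\rm out}{\longrightarrow}(LX)^q .$$

\st{Theorem A} {\sl Let $X$ be an oriented Gorenstein space of dimension $d$ over any
field. To each isomorphism class of families $(S,\omega)$ over $B$ there is
associated a linear map of degree $d\chi(S)$,
$$\Phi(S,\omega):H_*(B)\otimes H_*(LX)^{\otimes p}\to H_*(LX)^{\otimes q},$$
with the following properties (the Koszul sign rule is understood).
\begin{enumerate}
\item $\Phi(S,-\omega)=(-1)^d\Phi(S,\omega)$, and
$\Phi(h^*S,h^*\omega)=\Phi(S,\omega)\circ(h_*\otimes1)$ for every smooth map
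$h:B'\to B$.
\item If $S_2\circ S_1$ is the family over $B_2\times B_1$ obtained by gluing the
outputs of $S_1$ to the inputs of $S_2$, then
$$\Phi(S_2\circ S_1,\omega_2\wedge\omega_1)=
\Phi(S_2,\omega_2)\circ(1\otimes\Phi(S_1,\omega_1)).$$
\item After the evident permutation of factors,
$$\Phi(S_1\amalg S_2,\omega_1\wedge\omega_2)=
\Phi(S_1,\omega_1)\otimes\Phi(S_2,\omega_2).$$
\item If the fibres of $S$ are unions of cylinders, then
$\Phi(S,1)={\rm out}_*\circ({\rm in}_*)^{-1}$.
\end{enumerate}}

By (1), $B$ may be replaced by the classifying space $B{\rm Diff}(S,\partial S)$
(\S3.4). Theorem A therefore says that $H_*(LX)$ is a homological conformal field
theory of dimension $d$, without unit or counit, as in \cite{Go,CM}. Neither $p=0$
nor $q=0$ can be allowed in general. Indeed, over $\mathbb Q$ the loop product of
$\mathbb CP^\infty$ and the loop coproduct of $S^3$ are zero
\cite[Theorem 14 and \S4.4]{FT}.

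\st{Theorem B} {\sl The operations $\Phi$ are invariant under oriented homotopy
equivalences. If $X$ is simply connected of finite type and $B$ is a point, then
$\Phi(S,\omega)$ is, up to a nonzero scalar, the operation of F\'elix and Thomas.}

\vspace{2mm}
A single choice, the orientation of $X$, thus fixes the scalars for all surfaces.
The two pairs of pants give the {\it loop product} $\mu$ and the {\it loop coproduct}
$\delta$.

\st{Corollary} {\sl With the signs given by Theorem A, $\mu$ and $\delta$ make
$H_*(LX)$ a commutative and cocommutative Frobenius algebra, without unit or counit.
The product and the rotation of loops make $H_{*+d}(LX)$ a Batalin--Vilkovisky
algebra, possibly without unit.}

\vspace{2mm}
Over $\mathbb Q$, and for $X$ simply connected, Naito \cite{Na} proved
associativity, coassociativity and the Frobenius relation. Wakatsuki \cite{Wak}
proved commutativity when moreover $\pi_*(X)\otimes\mathbb Q$ is finite dimensional.
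By the argument of \cite[Theorem 6.1]{CS}, the Corollary also gives the Jacobi
identity for the string bracket, which is left open for Gorenstein spaces in
\cite[\S2]{KNWY}.

Field theories were known for closed manifolds \cite{CG,Go}, for classifying spaces
\cite{CM,HL}, and for Poincar\'e duality spaces by the recent work of Bianchi
\cite{Bi}. Frobenius and Batalin--Vilkovisky structures for oriented stacks are
constructed in \cite{BGNX}. The proof of Theorem A uses neither a fundamental class
of $X$ nor one of $\Omega X$, since a Gorenstein space may have neither. On
Poincar\'e duality spaces Bianchi obtains more than we do, namely units, an open
sector and a coherent functor at the chain level. We do not construct these, and we
do not compare our higher operations with those of \cite{Go,Bi}.

The composite $\mu\delta$ vanishes for manifolds of positive dimension and for
classifying spaces of nontrivial connected groups \cite{Ta1,Ta2}, and for simply
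connected Poincar\'e duality spaces of positive dimension \cite{KMN}. The case of
Gorenstein spaces is left open in \cite{KMN} and \cite{Wak}.

\st{Theorem C} {\sl Let $X$ be an oriented Gorenstein space. Then $\mu\delta$ is zero
on $H_n(LX)$ for $n>0$. Suppose that $\pi_1(X)$ is infinite or that the universal
cover of $X$ is not $\bk$-acyclic. Then $\mu\delta=0$, and for $S$ connected of genus
$g\geq1$ the classes in $H_j(B{\rm Diff}(S,\partial S))$ act by zero whenever
$3j\leq2g-2$.}

\vspace{2mm}
The idea of the proof of Theorem A is that shriek maps attached to trees are rigid:
the complex in which they live has no cohomology below their degree. A function
without local extrema cuts a family of surfaces, locally on the base, into pieces
modelled on trees. Rigidity then allows the local shriek maps to be patched. That
trees and handles of index one suffice for a theory with $p,q\geq1$ is also the
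principle behind the work of Kontsevich, Takeda and Vlassopoulos \cite{KTV} on
pre-Calabi--Yau algebras in characteristic zero. The use of harmonic functions to
decompose families of cobordisms is inspired by B\"odigheimer \cite{Bo}.

Section 1 sets up shriek maps on chains. Section 2 treats trees. In Section 3 we
prove Theorem A, and in Section 4 Theorem B and the Corollary. Section 5 contains the
proof of Theorem C.

\section{Models for shriek maps}

\subsection{Conventions}

Spaces are compactly generated, and $C_*$ denotes unnormalized singular chains over
$\bk$. We put $V^n=V_{-n}$; ``bounded below'' refers to the lower grading. The dual
of $V$ is $V^\#$.

A {\it local system} on $Y$ is a functor from the singular complex of $Y$ to the
derived $\infty$-category of $\bk$. For $Y$ connected this amounts to a differential
graded $C_*(\Omega Y)$-module. The homotopy limit of a local system $M$ is written
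$\Gamma(Y;M)$, and its cohomology $H^*(Y;M)$. The functor $\Gamma$ preserves homotopy
limits in $M$ and turns homotopy colimits in $Y$ into homotopy limits. For a
fibration $\pi:Z\to Y$, the stalks of $\pi_!M$ and $\pi_*M$ are the chains and the
cochains of the fibres with coefficients in $M$.

\subsection{The complex of shriek maps}

The following is a chain version of the operational bivariant groups of \cite{FM}.

\st{Definition} Let $\pi:Z\to Y$ be a map. An element of upper degree $n$ of
$\Theta(Z/Y)$ is a family of linear maps
$$\alpha_T:C_*(T)\to C_{*-n}(T\times_YZ),$$
natural in the space $T$ over $Y$. The differential is
$\partial\alpha-(-1)^n\alpha\partial$.

\vspace{2mm}
Taking $T=Y$, a class $\alpha\in H^n\Theta(Z/Y)$ gives a {\it shriek map}
$\alpha_*:H_*(Y)\to H_{*-n}(Z)$. There are three evident chain maps:
\begin{enumerate}
\item[(S1)] {\it base change} $\Theta(Z/Y)\to\Theta(Y'\times_YZ/Y')$ along $Y'\to Y$;
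\item[(S2)] {\it direct image} $\Theta(Z/Y)\to\Theta(Z'/Y)$ along a map $Z\to Z'$
over $Y$;
\item[(S3)] {\it composition} $\Theta(Z'/Z)\otimes\Theta(Z/Y)\to\Theta(Z'/Y)$, which
is strictly associative.
\end{enumerate}

By the Yoneda lemma,
$\Theta^n(Z/Y)=\prod_{\sigma:\Delta^m\to Y}C_{m-n}(\Delta^m\times_YZ)$. If $\pi$ is a
fibration, this is the standard complex for the homotopy limit of the chains on the
fibres, taken over the singular simplices of $Y$ and their faces. Hence
\begin{equation}\label{eq1}
\Theta(Z/Y)\simeq\Gamma(Y;\pi_!\bk).
\end{equation}
A class is thus a graded morphism $\alpha:\bk\to\pi_!\bk$, and the composition of
$\beta$ with $\alpha$ is $\pi_!(\beta)\circ\alpha$.

We use the following consequences of (\ref{eq1}) freely. For fibrations, (S1) and
(S2) are homotopy invariant, and they are quasi-isomorphisms when taken along weak
equivalences. The base change of $\alpha$ along a projection $Y'\times Y\to Y$ has
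shriek map $1\otimes\alpha_*$. Finally, let $\alpha_1,\alpha_2$ be classes for two
fibrations $Z_1,Z_2$ over $Y$. The base change of $\alpha_2$ to $Z_1$, composed with
$\alpha_1$, is the cup product $\alpha_2\alpha_1$, and is therefore graded
commutative.

\subsection{Comparison with cochains}

A morphism $\bk\to\pi_!\bk$ dualizes to a $C^*(Y)$-linear map $C^*(Z)\to C^*(Y)$ in
the derived category. This is the dual of the shriek map.

\st{Lemma 1} {\sl If $Y$ is simply connected and the fibre of the fibration $\pi$ has
homology of finite type, this construction is an isomorphism
$$H^*\Theta(Z/Y)\cong\mathrm{Ext}^*_{C^*(Y)}(C^*(Z),C^*(Y)).$$}

\noindent{\bf Proof.} Let $M$ be a bounded below local system with stalks of finite
type. Consider the natural map
$$\Gamma(Y;M)\to{\rm RHom}_{C^*(Y)}(\Gamma(Y;M^\#),C^*(Y)).$$
It is an equivalence for $M=\bk$. Since $Y$ is simply connected, each Postnikov
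truncation $M_n$ of $M$ is a finite extension of shifts of $\bk$, so the map is an
equivalence for $M_n$. Now $M$ is the homotopy limit of the $M_n$. Moreover
$\Gamma(Y;M^\#)$ is the homotopy colimit of the $\Gamma(Y;M_n^\#)$, because the cone
of $M_n^\#\to M^\#$ lives in upper degrees $>n$. So the map is an equivalence for
$M$. Take $M=\pi_!\bk$. \fin

\section{Gorenstein spaces and trees}

\subsection{Examples}

\st{Proposition 1} {\sl
\begin{enumerate}
\item[(i)] A simply connected space with homology of finite type satisfies $(G)$ if
and only if it is Gorenstein of dimension $d$ in the sense of \cite{FHT}.
\item[(ii)] Let $M\to X\to BG$ be a fibration, with $G$ a compact Lie group and $M$
a connected finite Poincar\'e complex of dimension $m$. Then $X$ satisfies $(G)$ with
$d=m-\dim G$. It is orientable if $M$ is orientable and $\pi_1(X)$ preserves the
orientations of $M$ and of the Lie algebra of $G$.
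\end{enumerate}}

\noindent{\bf Proof.} (i) The homology of $\Omega X$ has finite type. Lemma 1,
applied to the path fibration, gives
$H^*(X;P)\cong\mathrm{Ext}_{C^*(X)}(\bk,C^*(X))$, as in \cite{FHT}. Finite type also
gives $P\otimes V\simeq{\rm Hom}(P^\#,V)$, so that
$$H^*(X;P\otimes V)={\rm Hom}(H_*(X;P^\#),V).$$
If this is a line for $V=\bk$, then $H_*(X;P^\#)$ is a line, and the second half of
$(G)$ follows.

(ii) For a fibration $\pi$ whose fibres are finite Poincar\'e complexes of dimension
$m$, duality along the fibres is a natural equivalence
$\pi_*N\simeq\pi_!(N\otimes o)[-m]$. Here $o$ is the orientation system of the fibres
and $[1]$ raises lower degrees by one (see \cite{Kl}). Apply this first to $X\to BG$,
and then to the path fibration of $BG$, whose fibre is $G$. We get
$$\Gamma(X;P_X\otimes V)\simeq\Gamma(BG;P_{BG}\otimes V)[-m]\simeq V[\dim G-m].$$
This is natural in $V$, and natural in $x_0$ up to the two orientation lines. \fin

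From now on $X$ is an oriented Gorenstein space of dimension $d$. For every bounded
below complex $M$ we have
\begin{equation}\label{eq2}
\Gamma(X;P)\otimes M\stackrel{\simeq}{\longrightarrow}\Gamma(X;P\otimes M).
\end{equation}
Indeed, $M$ is equivalent to a sum $\bigoplus_{j\geq j_0}V_j[j]$ of shifted vector
spaces. The sum $\bigoplus_jP\otimes V_j[j]$ is finite in each degree, so it is also
a product, and $(G)$ applies to each factor.

\subsection{The class of an edge}

Let $E$ be the local system of chains on the fibres of $X^{[0,1]}\to X\times X$. The
orientation identifies its direct image under the first projection with $\bk[-d]$.
Hence $H^*(X\times X;E)\cong H^{*-d}(X)$. Let
$$\tau\in H^d\Theta(X^{[0,1]}/X\times X)$$
be the class corresponding to $1$. If $W$ is obtained from $A$ by attaching an
oriented edge $e$, base change of $\tau$ gives $\tau_e\in H^d\Theta(X^W/X^A)$.

An {\it edge presentation} of a CW pair $(W,A)$ is a sequence
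$A=W_0\subset\dots\subset W_c$, where $W_i$ is obtained from $W_{i-1}$ by attaching an
oriented edge $e_i$, together with a homotopy equivalence $W_c\simeq W$ under $A$. It
defines an orientation $e_c\wedge\dots\wedge e_1$ of $H_1(W,A;\mathbb Z)$ and a class
$$\tau_{e_c}\circ\dots\circ\tau_{e_1}\in H^{cd}\Theta(X^W/X^A).$$
Both are unchanged when the attaching maps are moved by homotopies. Pushout along a
map $A\to A'$ corresponds to base change of classes. Concatenation of presentations
corresponds to composition.

\subsection{Rigidity}

We call $(W,A)$ {\it arboreal} if $W$ and $A$ have finitely many components, all of
them contractible, and every component of $W$ meets $A$. Such a pair has an edge
presentation.

\st{Theorem 1} {\sl Let $(W,A)$ be arboreal and let $c$ be the rank of $H_1(W,A)$.
Then
$$H^*\Theta(X^W/X^A)\cong H^{*-cd}(X^W).$$
The line in degree $cd$ is spanned by the class of any edge presentation. This class
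$\tau(W,A,\omega)$ depends only on the orientation $\omega$ defined by the
presentation, and $\tau(W,A,-\omega)=(-1)^d\tau(W,A,\omega)$.}

\vspace{2mm}
For $c=0$ the last formula is taken as a definition. In view of Lemma 1, the first
assertion extends \cite[Theorem C]{FT}.

\st{Proof} Replace $A$ by the finite set $Q=\pi_0A$, and move the attaching maps
into $Q$. A presentation becomes a forest with vertex set $Q$ and with ordered,
oriented edges. Its components are prescribed by $\pi_0W$, and its identification with
$W$ is unique up to homotopy. Write $[xy]$ for the class of an edge from $x$ to $y$.
The class of the presentation is the cup product of the classes of its edges.

Choose a set $R\subset Q$ of roots, one in each component of $W$. Consider the star
forest, which joins each $x\notin R$ to its root $\bar x$. Its local system on $X^Q$
is $\bigotimes_{x\notin R}E(\bar x,x)$. Fix $x\notin R$. The other factors come from
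a bounded below local system $M$ on $X^{Q\smallsetminus x}$. Multiplication by
$[\bar xx]$ maps $M[-d]$ to the direct image of $M\otimes E(\bar x,x)$ on
$X^{Q\smallsetminus x}$. By (\ref{eq2}) this is an equivalence on stalks. Eliminating
the variables $x$ one at a time, we obtain an isomorphism
$H^{*-cd}(X^R)\to H^*\Theta(X^W/X^A)$. It sends $1$ to the class of the star forest.

Every presentation is transformed into this one by three kinds of moves.
\begin{enumerate}
\item[(a)] {\it Exchanging two edges in the order.} This changes the orientation by
$-1$ and, by graded commutativity, the class by $(-1)^d$.
\item[(b)] {\it Sliding an end of an edge along another edge.} By (a) we may suppose
that the other edge comes first. The slide is then a homotopy of an attaching map, so
neither the orientation nor the class changes.
\item[(c)] {\it Reversing an edge.} This changes the orientation by $-1$. Since
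$H^d(X\times X;E)$ is a line, $[yx]=\lambda[xy]$ for a scalar $\lambda$ that depends
only on $X$.
\end{enumerate}
To find $\lambda$, take three vertices and apply three slides and one exchange:
$$[xy][xz]=[xy][yz]=[xz][yz]=[xz][yx]=(-1)^d\lambda\,[xy][xz].$$
The left hand side is the class of a star, so it is not zero. Hence
$\lambda=(-1)^d$. Every move that changes the orientation by a sign $\epsilon$
therefore changes the class by $\epsilon^d$. \fin

\section{Shriek maps for families of surfaces}

Let $(S,\omega)$ be a family over $B$, and put $c=-\chi(S)$, which we may assume
constant. Mapping spaces, quotients, metrics and critical points are all taken
fibrewise. For $U\subset B$ open, put
$$\Theta_U=\Theta\big(X^S|_U\,/\,U\times(LX)^p\big).$$
We will construct a class $\tau(S,\omega)\in H^{cd}\Theta_B$.

\subsection{Height functions}

A {\it height function} consists of a metric $\sg$ and a vector field $v$ along the
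fibres of $S$, and a function $f$ satisfying
\begin{equation}\label{eq3}
\nabla^2_{\sg}f+vf=0 ,
\end{equation}
with $f=0$ on the incoming boundary and $f=1$ on the outgoing boundary. Here
$\nabla^2_{\sg}$ is the Laplacian. The term $vf$ is allowed so that height functions
can be glued.

\st{Lemma 2} {\sl
\begin{enumerate}
\item[(i)] Each pair $(\sg,v)$ determines a unique $f$, which is smooth on $S$.
\item[(ii)] On each fibre, $0<f<1$ in the interior. There are finitely many critical
points. They are interior and are not local extrema. Near each of them the level set
is a star with finitely many rays, and at least four.
\item[(iii)] A smooth function with the right boundary values, without critical
points on the boundary, and satisfying an equation (\ref{eq3}) near its critical set,
is part of a height function.
\item[(iv)] If $S=S_2\circ S_1$, there is a height function for which the gluing
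curve is the regular level $f=1/2$.
\end{enumerate}}

\noindent{\bf Proof.} (i) The operator has no term of order zero, so the Dirichlet
problem has a unique smooth solution on each fibre \cite[Theorems 6.14 and 6.19]{GT}.
The solution depends smoothly on $b$ by the implicit function theorem in H\"older
spaces.

(ii) The function $f$ is not constant on any component. The strong maximum principle
and Hopf's lemma \cite[\S3.2]{GT} exclude interior extrema and critical points on the
boundary. By unique continuation \cite{Ar}, $f-f(z)$ vanishes to a finite order
$m\geq2$ at a critical point $z$. By (\ref{eq3}), its leading Taylor term in normal
coordinates is harmonic. In suitable polar coordinates we thus have
$$f-f(z)=\rho^m\big(a\cos m\theta+\rho\,w(\rho,\theta)\big),$$
with $a\neq0$ and $w$ smooth. So $z$ is an isolated critical point. By the implicit
function theorem, the level set consists of $2m$ rays.

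(iii) Extend $\sg$ and $v$ arbitrarily from a neighbourhood of the critical set. Then
replace $v$ by $v-(\nabla_{\sg}^2f+vf)\nabla f/|\nabla f|^2$.

(iv) Choose height functions $f_1,f_2$ on $S_1,S_2$, and glue along the collars given
by their normalized gradient flows. Then $f_1/2$ and $(1+f_2)/2$ fit together
smoothly, and (iii) applies. Other collars give an isomorphic family. \fin

Fix a height function. A {\it flow line} is a nonconstant trajectory of $\nabla f$.

\subsection{Boxes}

Let $U\subset B$ be open, and let $t<t'$ be regular values of $f$ on every fibre over
$U$. Denote by $S_t$ the level and by $S[t,t']$ the slab $f^{-1}[t,t']$ over $U$.

\st{Definition} Let $Q\subset S_t$ be a smooth subbundle of compact $1$-manifolds
with boundary. Suppose that every flow line starting in the closure of
$S_t\smallsetminus Q$ reaches $S_{t'}$. The {\it box} with base $Q$ is the complement
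$N$, in $S[t,t']$, of the flow lines starting in $S_t\smallsetminus Q$. Its
{\it sides} are the flow lines starting in $\partial Q$. We denote by $\bar N$ the
result of collapsing each side to a point, and we put
$$\Theta(N)=\Theta(X^{\bar N}/X^Q).$$

By Ehresmann's theorem, $N\to U$ is a bundle of surfaces with corners. So
$X^{\bar N}\to X^Q$ is a fibration. The whole slab is a box, and
$\Theta(S[0,1])=\Theta_U$. There are two operations on boxes.

\begin{enumerate}
\item[(B1)] {\it Enlargement.} Let $N'\subset N$ be boxes in the same slab, with bases
$Q'\subset Q$. Collapse each flow line starting in $Q\smallsetminus Q'$ to its initial
point. This defines a map $\bar N\to Q\cup_{Q'}\bar N'$ under $Q$. It is a homotopy
equivalence on each fibre, since $N$ deformation retracts onto $Q\cup N'$. Base change
along $X^Q\to X^{Q'}$, followed by direct image along
$X^Q\times_{X^{Q'}}X^{\bar N'}\to X^{\bar N}$, gives a chain map
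$\Theta(N')\to\Theta(N)$.
\item[(B2)] {\it Stacking.} A level $u\in(t,t')$ that is regular over $U$ cuts $N$
into a lower box $N^-$ and an upper box $N^+$, the latter with base $Q^+=N\cap S_u$.
We have $\bar N=\bar N^-\cup_{Q^+}\bar N^+$. Base change to $X^{\bar N^-}$ and
composition give a chain map $\Theta(N^+)\otimes\Theta(N^-)\to\Theta(N)$.
\end{enumerate}

\st{Lemma 3} {\sl Enlargement is transitive and stacking is associative. They commute
with each other and with base change in $U$. All these identities hold strictly.}

\st{Proof} Collapsing flow lines is transitive, and (S3) is associative.
Compatibility with base change in $U$ holds by construction.

Let $N'\subset N$, let $\alpha^\pm\in\Theta(N'^\pm)$, and let $T$ be a space over
$X^Q$. The map
$$T\times_{X^{Q'}}X^{\bar N'^-}\to T\times_{X^Q}X^{\bar N^-}$$
extends a map on $N'^-$ constantly along the remaining flow lines. It is a map over
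$X^{Q'^+}$, so it commutes with $\alpha^+$ by naturality. Hence enlarging and then
stacking gives the same operator on $C_*(T)$ as stacking and then enlarging. \fin

A box is {\it arboreal} if, in each fibre, $Q$ is a union of intervals and $N$ is a
union of discs. Every component of $N$ meets $Q$, because $f$ has no interior local
minimum. So the fibres of $(\bar N,Q)$ are then arboreal pairs.

\st{Lemma 4} {\sl Let $b\in U$, and suppose that $[t,t']$ contains at most one
critical value of $f$ on $S_b$. Given finitely many boxes in $S[t,t']$, there is an
arboreal box over a neighbourhood of $b$ that is contained in all of them.}

\st{Proof} If there is no critical value, take the empty box. Otherwise let $u$ be
the critical value. We work first in the fibre $S_b$. Each flow line of the slab
either crosses the level $u$ or converges to a critical point.

Flowing toward the level $u$, with $f$ as parameter, defines a deformation retraction
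$\varrho$ of the slab onto that level. Continuity has only to be checked at a critical
point $z$. On the annulus between the circles of radii $\epsilon$ and $2\epsilon$
about $z$ we have $|\nabla f|\geq\eta>0$. A flow line crossing this annulus therefore
changes $f$ by at least $\eta\epsilon$. So points close enough to $z$ stay within
distance $2\epsilon$ of $z$ until they reach the level $u$, which gives continuity.

For each given box, the closure of its complement is a compact union of flow lines and
contains no critical point. In the level $u$, choose disjoint small closed stars about
the critical points, missing these compact sets. Let $N$ be their inverse image under
$\varrho$. Then $N$ is a box, whose sides pass through the ends of the rays. It
deformation retracts onto the stars, so its components are discs. Each disc has sides,
so the base $Q$ contains no circle. Moreover $Q$ lies in the interior of each given
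base.

Extend $Q$ by a local trivialization of $S_t$ near $b$. Being the base of a box and
lying in the interior of the given bases are open conditions. \fin

\subsection{Patching}

A {\it plan} $\cP$ consists of a contractible open set $U\subset B$, levels
$0=t_0<\dots<t_n=1$ that are regular over $U$, and an arboreal box $N_i$ in each
$S[t_{i-1},t_i]$. We write $\cP'\leq\cP$ if the following hold: $U'\subset U$; every
level of $\cP$ is a level of $\cP'$; and every box of $\cP'$ lies in a box of $\cP$.

For $U'\subset U$ open and contractible, put
$$K_{\cP}(U')=\Theta(N_n|_{U'})\otimes\dots\otimes\Theta(N_1|_{U'}).$$
Suppose $\cP'\leq\cP$. Enlarge each box of $\cP'$ to the part of the relevant $N_i$
that lies in its slab, and then stack. This gives a map $K_{\cP'}\to K_{\cP}$.
Enlarging to the whole slabs and stacking gives a map $K_{\cP}(U')\to\Theta_{U'}$. By
Lemma 3, all these maps commute with one another and with restriction.

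The groups $H_1(N_i,Q_i)=H_1(S[0,t_i],S[0,t_{i-1}])$ are the successive quotients of
a filtration of $H_1(S,\din S)$. Choose orientations $\omega_i$ of them with
$\omega=\omega_n\wedge\dots\wedge\omega_1$.

\st{Lemma 5} {\sl The complex $K_{\cP}(U')$ has no cohomology in degrees $<cd$. Its
cohomology in degree $cd$ is a line, spanned by
$$\kappa_{\cP}=\tau(\bar N_n,Q_n,\omega_n)\otimes\dots\otimes
\tau(\bar N_1,Q_1,\omega_1).$$
This class depends only on $\omega$. It is preserved by restriction and by the maps
$K_{\cP'}\to K_{\cP}$.}

\st{Proof} Over $U'$ the boxes are trivial bundles, and restriction to a fibre is a
quasi-isomorphism. Theorem 1 and the K\"unneth formula give all the assertions but the
last.

For the last, choose edge presentations of the boxes of $\cP'$ in one fibre. By (B1),
enlargement takes the class of a presentation to the class of its pushout. By (B2),
stacking concatenates presentations. So the image of $\kappa_{\cP'}$ is a tensor
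product of classes of edge presentations of the pairs $(\bar N_i,Q_i)$. Their
orientations have product $\omega$. By Theorem 1 this image is $\kappa_{\cP}$. \fin

An {\it atlas} is a poset $I$ with an order preserving map $i\mapsto\cP_i$ to the
poset of plans, such that for every $b\in B$ the subposet $I_b=\{i\mid b\in U_i\}$ is
nonempty and directed downward.

The poset $J$ of all plans is an atlas. Indeed, given finitely many plans defined at
$b$, take all their levels, and add regular levels to separate the critical values on
$S_b$. Then apply Lemma 4 in each slab and restrict to a small ball about $b$.

For an atlas $I$ consider the two semi-cosimplicial complexes
$$K^m=\prod_{i_0\leq\dots\leq i_m}K_{\cP_{i_m}}(U_{i_0}),\qquad
\Theta^m=\prod_{i_0\leq\dots\leq i_m}\Theta_{U_{i_0}} .$$
The first coface uses restriction. The last coface of $K^\bullet$ uses the maps
$K_{\cP'}\to K_{\cP}$. Let $K(I)$ and $\Theta(I)$ be the product total complexes. We
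have chain maps
\begin{equation}\label{eq4}
K(I)\longrightarrow\Theta(I)\stackrel{\simeq}{\longleftarrow}\Theta_B .
\end{equation}

To see that the second is a quasi-isomorphism, we use \cite[Theorem A.3.1]{Lu}. It
states that a space is the homotopy colimit of a diagram of open subsets if, for each
point, the indices of the subsets containing that point form a weakly contractible
category. A nonempty directed poset is weakly contractible. So $B\times(LX)^p$ is the
homotopy colimit of the $U_i\times(LX)^p$, and (\ref{eq1}) gives the claim.

Now filter $K(I)$ by $m$. The filtration is complete. By Lemma 5, its $m$-th quotient
has no cohomology in degrees $<cd+m$. Therefore
$$H^{cd}K(I)=\ker\big(H^{cd}K^0\to H^{cd}K^1\big).$$
By Lemma 5 again, the family $(\kappa_{\cP_i})_i$ lies in this kernel. We define
$$\tau(S,\omega)\in H^{cd}\Theta_B$$
to be its image under (\ref{eq4}). The map $I\to J$ induces a morphism between the
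diagrams (\ref{eq4}) for $J$ and for $I$, and this morphism preserves the classes
$\kappa$. So every atlas gives the same class.

\st{Theorem 2} {\sl The class $\tau(S,\omega)$ is independent of the height function
and commutes with base change in $B$. It satisfies
$\tau(S,-\omega)=(-1)^d\tau(S,\omega)$. If $S_1$ and $S_2$ are composable families over
$B$, then
$$\tau(S_2\circ S_1,\omega_2\wedge\omega_1)=
\tau(S_2,\omega_2)\circ\tau(S_1,\omega_1),$$
where $\tau(S_2,\omega_2)$ has been pulled back to $X^{S_1}$.}

\st{Proof} The sign rule comes from Theorem 1.

Let $h:B'\to B$ be smooth, and give $h^*S$ the induced height function. The pairs
$(\cP,U')$, with $\cP\in J$ and $U'\subset h^{-1}(U)$ open and contractible, form an
atlas $I$ for $h^*S$. Base change maps the diagram (\ref{eq4}) for $J$ to the one for
$I$, and preserves the classes $\kappa$. This proves naturality for the induced height
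function.

Given two height functions, interpolate between the pairs $(\sg,v)$. By Lemma 2(i) we
get a height function on the family $S\times\mathbb R$ over $B\times\mathbb R$, which
restricts to the given ones at $0$ and at $1$. The two inclusions of $B$ are sections
of the projection $B\times\mathbb R\to B$, which is a homotopy equivalence. They
therefore induce the same map on $H^*\Theta$. By naturality, the two classes agree.

For the last formula, choose a height function as in Lemma 2(iv). After rescaling it
restricts to height functions on $S_1$ and $S_2$. Let $I$ be the poset of pairs
$(\cP_1,\cP_2)$ of plans for $S_1$ and $S_2$ that have the same open set. It is an
atlas for $S_1$, for $S_2$, and, by concatenation, for $S_2\circ S_1$. For the
concatenated plan $\cP$ we have $K_{\cP}=K_{\cP_2}\otimes K_{\cP_1}$.

The Alexander--Whitney formula gives pairings on the complexes $K(I)$. Combined with
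stacking, it also gives pairings on the complexes $\Theta(I)$. By Lemma 3 the first
map of (\ref{eq4}) respects these pairings, and along the second map they restrict to
composition. Finally, a class in $H^{cd}K(I)$ is determined by its component in
$H^{cd}K^0$, where $\kappa_{\cP_2}\otimes\kappa_{\cP_1}=\kappa_{\cP}$. \fin

\subsection{Proof of Theorem A}

Define
$$\Phi(S,\omega)={\rm out}_*\circ\tau(S,\omega)_* .$$
Property (1) follows from Theorem 2. For (2), pull both families back to
$B_2\times B_1$ and apply Theorem 2. The class of $S_1$ then acts as
$1\otimes\tau(S_1,\omega_1)_*$. The class of $S_2$ is pulled back along
$B_2\times X^{S_1}\to B_2\times(LX)^q$, where $q$ is the number of glued circles. The
formula follows from the naturality of shriek maps.

For a family of cylinders, ${\rm in}$ is a weak equivalence, so
$H^0\Theta_B=H^0(B\times(LX)^p)$. On each fibre our class is that of the empty edge
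presentation, which is $1$. This proves (4).

Let $C$ be a trivial family of cylinders with the product height function. The plans
of $S$ form an atlas for $S\amalg C$, and $S$ is a box in $S\amalg C$. By Lemma 3,
$\tau(S\amalg C,\omega)$ is the enlargement of $\tau(S,\omega)$. Hence
$\Phi(S\amalg C)=\Phi(S)\otimes1$, and likewise with $C$ on the left. Property (3) now
follows from (2), because $S_1\amalg S_2=(S_1\amalg C)\circ(C'\amalg S_2)$ for
suitable unions of cylinders $C$ and $C'$. \fin

Every smooth bundle of cobordisms admits an $\omega$. Indeed, $H_1(S,\din S)$ has a
natural filtration with three quotients: the image of $H_1(\partial S)$, the first
homology of the capped surface, and a subgroup of $H_0(\din S)$. A diffeomorphism
fixing the boundary acts trivially on the first and last, and symplectically on the
second. So it has determinant one.

Moreover, every homology class of $B{\rm Diff}(S,\partial S)$, and every relation
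between such classes, is carried by a finite complex. It is therefore carried by a
smooth family over an open subset of a Euclidean space. By (1), $\Phi$ is thus defined
on $H_*(B{\rm Diff}(S,\partial S))$.

\section{String topology}

\subsection{Homotopy invariance}

Let $h:X\to X'$ be an oriented homotopy equivalence, so that the classes $\tau$ of
\S2.2 correspond under $h$. Using the mapping path space, we may assume that $h$ is
also a fibration. For every box $N$, the map
$$X^{\bar N}\to Z:=X^Q\times_{X'^Q}X'^{\bar N}$$
is then a trivial fibration. Direct image along it is therefore a surjective
quasi-isomorphism $\Theta(X^{\bar N}/X^Q)\to\Theta(Z/X^Q)$.

Let $\Theta^h(N)$ be the complex of pairs $(\alpha,\alpha')$, for $X$ and $X'$
respectively, such that the direct image of $\alpha$ is the base change of $\alpha'$.
Both projections from $\Theta^h(N)$ are quasi-isomorphisms. The generators of
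Theorem 1 correspond under them, because the classes of edges do. Enlargement and
stacking act on pairs.

The construction of \S3.3, applied to $\Theta^h$, therefore gives a class that
projects to $\tau(S,\omega)$ both for $X$ and for $X'$. So the operations commute with
$(Lh)_*$. This is the first assertion of Theorem B.

\subsection{The operations of F\'elix and Thomas}

Let $X$ be simply connected of finite type, and let $B$ be a point. Present $S$ as the
thickening of a chord diagram, made of the incoming circles and of $r$ trees with $n$
leaves in all \cite{CG}. Let $\psi:(LX)^p\to X^n$ be evaluation at the leaves.

Thicken a tree with $m$ leaves to the disc
$$\{z\in\mathbb C:\ |{\rm Re}\,z^m|\leq1,\ |{\rm Im}\,z^m|\leq1\},$$
with the function $f=(1+{\rm Re}\,z^m)/2$. Complete the surface by vertical strips over
the rest of the incoming circles. By Lemma 2(iii) this gives a height function. The
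discs form an arboreal box, hence an atlas with one element.

So $\tau(S,\omega)$ is the base change along $\psi$ of a generator of
$H^{(n-r)d}\Theta$ for the product of diagonals $\Delta:X^r\to X^n$. By Lemma 1 this
generator is $\Delta^!$, up to a nonzero scalar. The dual of $\tau(S,\omega)_*$ is then
a $C^*((LX)^p)$-linear map $C^*(X^S)\to C^*((LX)^p)$ that extends $\Delta^!$. The
shriek map of \cite{FT} is obtained from $\Delta^!$ by extension of scalars, and is
characterized by these two properties \cite[Theorems 2 and 13]{FT}. This completes the
proof of Theorem B. \fin

\subsection{The loop product and the loop coproduct}

Fix orientations $\omega$ for the two pairs of pants. By Theorem A, two compositions of
pairs of pants and cylinders that are diffeomorphic relative to the boundary give the
same operation, up to the sign $\epsilon^d$, where $\epsilon$ compares their
orientations. This gives associativity, commutativity, their duals, and the Frobenius
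relations. In particular
\begin{equation}\label{eq5}
\delta\mu=\pm(\mu\otimes1)(1\otimes\delta)=\pm(1\otimes\mu)(\delta\otimes1).
\end{equation}

The classifying spaces for connected cobordisms of genus zero with one output form the
framed little discs operad, without its operation of arity zero. The orientations
$\omega$ twist its homology by a $d$-fold operadic suspension. So $H_{*+d}(LX)$ is an
algebra over the homology of this operad, that is, a Batalin--Vilkovisky algebra
(\cite{Ge}; see \cite{KM} for the signs). By Theorem A(4), its operator is the rotation
of loops. This proves the Corollary. \fin

\section{Operations of positive genus}

Write $H=H_*(LX)$. In this section every sign $\pm$ depends only on the degrees of the
elements involved.

\st{Theorem 3} {\sl The component $\mu\delta:H_m\to H_l$, where $l=m-2d$, is zero
unless $m=l=0$.}

\st{Proof} We may suppose $m,l\geq0$ and $m+l>0$. Fix $x\in H_m$ and a linear form
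$\varphi$ on $H_l$, extended by zero to $H$. Define endomorphisms of $H$ by
$$M(y)=\mu(x\otimes y),\qquad D(y)=(1\otimes\varphi)\delta(y).$$
Their degrees are $m-d=(m+l)/2$ and $-d-l=-(m+l)/2$. So $DM$ preserves each $H_j$. By
the first equality in (\ref{eq5}), $DM=\pm MD$ on each $H_j$. Hence
$(DM)^n=\pm M^nD^n$ there. Since $D$ has negative degree and $H$ vanishes in negative
degrees, $DM$ is nilpotent on $H_j$.

Write $\delta(x)=\sum_ia_i\otimes b_i$, a finite sum of homogeneous terms. The second
expression in (\ref{eq5}) gives, for $y\in H_j$,
$$DM(y)=\pm\sum_{|a_i|=j}\varphi(\mu(b_i\otimes y))\,a_i .$$
So $DM$ has finite rank on $H_j$, and its trace is
$\pm\sum_{|a_i|=j}\varphi(\mu(b_i\otimes a_i))$. This trace is zero by nilpotence. By
commutativity of $\mu$, we get $\sum_{|a_i|=j}\varphi(\mu(a_i\otimes b_i))=0$ for every
$j$. Summing over $j$ gives $\varphi(\mu\delta(x))=0$. \fin

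\st{Lemma 6} {\sl If $d=0$ and $\delta$ is not zero on $H_0$, then $\pi_1(X)$ is finite
and the universal cover of $X$ is $\bk$-acyclic.}

\st{Proof} Let $\Lambda\in H_0(\Omega X)=\bk[\pi_1X]$ be the restriction of $\tau$ to
the point $(x_0,x_0)$. The coproduct is defined by attaching one edge, so its value on
the class of a loop is an image of $\Lambda$. Hence $\Lambda\neq0$.

On $\{x_0\}\times X$, the class $\tau$ is a morphism of local systems $\bk\to P$. So
$\Lambda$ spans a trivial submodule of the free module $H_*(\Omega X)$. Invariance
under $\pi_1X$ shows that this group is finite, and that $\Lambda$ is a nonzero
multiple of the sum of its elements.

Let $a$ be a homology class of positive degree of the identity component $\Omega_0X$.
Then $a\Lambda=0$. The terms of $a\Lambda$ are translates of $a$ lying in distinct
components, so $a=0$. Thus $\Omega_0X$ is acyclic. It is the loop space of the universal
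cover, which is therefore acyclic by the Serre spectral sequence. \fin

\st{Proof of Theorem C} Theorem 3 and Lemma 6 give the assertions about $\mu\delta$.

The last assertion follows by the argument of Tamanoi \cite{Ta2}. Write $S$ as a
cobordism $S'$ of genus $g-1$ with a two-holed torus glued to one output. By homological
stability \cite[Theorem 1.1]{Wah}, the map
$$H_j(B{\rm Diff}(S',\partial S'))\to H_j(B{\rm Diff}(S,\partial S))$$
is onto for $3j\leq2(g-1)$. By Theorem A, the operation of a class in the image factors
through $\mu\delta\otimes1$. It is therefore zero. \fin

\st{Remark} The exception in Theorem C does occur. Let $X=BG$ with $G$ finite, and let
$\bk=\mathbb Q$. We can take $\Lambda$ to be the sum of the elements of $G$. Then
$\mu\delta$ sends the class of a loop to plus or minus a sum of $|G|^2$ classes of
loops, which is not zero.

\begin{thebibliography}{KNWY}
\bibitem[Ar]{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic
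partial differential equations or inequalities of second order, J. Math. Pures Appl.
36 (1957).
\bibitem[BGNX]{BGNX} K. Behrend, G. Ginot, B. Noohi, P. Xu, String topology for
stacks, Ast\'erisque 343 (2012).
\bibitem[Bi]{Bi} A. Bianchi, String topology and graph cobordisms, arXiv:2511.14978.
\bibitem[Bo]{Bo} C.-F. B\"odigheimer, Configuration models for moduli spaces of Riemann
surfaces with boundary, Abh. Math. Sem. Univ. Hamburg 76 (2006).
\bibitem[CS]{CS} M. Chas, D. Sullivan, String topology, arXiv:math/9911159.
\bibitem[CM]{CM} D. Chataur, L. Menichi, String topology of classifying spaces,
J. Reine Angew. Math. 669 (2012).
\bibitem[CG]{CG} R. Cohen, V. Godin, A polarized view of string topology,
arXiv:math/0303003.
\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, Gorenstein spaces, Adv. Math.
71 (1988).
\bibitem[FT]{FT} Y. F\'elix, J.-C. Thomas, String topology on Gorenstein spaces, Math.
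Ann. 345 (2009). Numbering refers to arXiv:0806.2828.
\bibitem[FM]{FM} W. Fulton, R. MacPherson, Categorical framework for the study of
singular spaces, Mem. Amer. Math. Soc. 243 (1981).
\bibitem[Ge]{Ge} E. Getzler, Batalin--Vilkovisky algebras and two-dimensional
topological field theories, Comm. Math. Phys. 159 (1994).
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, Elliptic partial differential equations of
second order, 2nd ed., Springer, 1983.
\bibitem[Go]{Go} V. Godin, Higher string topology operations, arXiv:0711.4859.
\bibitem[HL]{HL} R. Hepworth, A. Lahtinen, On string topology of classifying spaces,
Adv. Math. 281 (2015).
\bibitem[Kl]{Kl} J. Klein, The dualizing spectrum of a topological group, Math. Ann.
319 (2001).
\bibitem[KTV]{KTV} M. Kontsevich, A. Takeda, Y. Vlassopoulos, Pre-Calabi--Yau algebras
and topological quantum field theories, arXiv:2112.14667.
\bibitem[KM]{KM} K. Kuribayashi, L. Menichi, The Batalin--Vilkovisky algebra in the
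string topology of classifying spaces, Canad. J. Math. 71 (2019).
\bibitem[KMN]{KMN} K. Kuribayashi, L. Menichi, T. Naito, Derived string topology and
the Eilenberg--Moore spectral sequence, arXiv:1211.6833.
\bibitem[KNWY]{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki, T. Yamaguchi, A reduction
of the string bracket to the loop product, arXiv:2109.10536.
\bibitem[Lu]{Lu} J. Lurie, Higher Algebra, 2017.
\bibitem[Na]{Na} T. Naito, String operations on rational Gorenstein spaces,
arXiv:1301.1785.
\bibitem[Ta1]{Ta1} H. Tamanoi, Loop coproducts in string topology and triviality of
higher genus TQFT operations, J. Pure Appl. Algebra 214 (2010).
\bibitem[Ta2]{Ta2} H. Tamanoi, Stable string operations are trivial, Int. Math. Res.
Not. (2009).
\bibitem[Wah]{Wah} N. Wahl, Homological stability for mapping class groups of surfaces,
Handbook of Moduli III, 2013.
\bibitem[Wak]{Wak} S. Wakatsuki, Coproducts in brane topology, arXiv:1802.04973.
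\end{thebibliography}

\end{document}
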